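# How Many Master Lists Make Incremental and Optimal Stable Matching Hard?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable matching problems tend to be easy when all agents rank one another by a common master list. In many markets, however, several rankings coexist. Boehmer, Heeger, and Niedermeier [MFCS '22] asked whether Incremental Stable Roommates and Incremental Stable Marriage with Ties are polynomial-time solvable when preferences are complete and follow a constant number of master lists. We answer both questions and determine the exact thresholds.

For Stable Roommates with $n$ agents, we prove a trichotomy that also covers egalitarian and minimum-cost stable matchings. With two lists, all these problems are polynomial-time solvable. With three lists, they are NP-hard, but every stable matching has a hidden planar structure. This yields an algorithm running in $2^{\mathcal O(\sqrt n\log n)}$ time, while the Exponential Time Hypothesis excludes $2^{o(\sqrt n)}$ time. With four lists, stable matchings encode the independent sets of arbitrary graphs, and the same hypothesis excludes $2^{o(n/\log n)}$ time. Finally, Incremental Stable Marriage with Ties is NP-complete already for two lists.

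## 1 Introduction

Hardness proofs for matching under preferences usually give each agent its own carefully designed preference list. In applications, preferences often come from a few shared criteria. For example, students looking for roommates may rank each other by tidiness, by study habits, or by sociability. Schools may rank applicants by one of two examinations. One would hope that such markets are computationally simpler than arbitrary ones.

We study this hope for the task of adapting a stable matching to change. In Incremental Stable Roommates (ISR), preferences have changed, and we seek a newly stable matching that is as close as possible to the old one. Incremental Stable Marriage with Ties (ISM-T) is the two-sided version in which agents may be indifferent. ISR is a special case of the classical problem of finding a minimum-cost stable matching in a Stable Roommates (SR) instance, and our results extend to that problem.

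**Related Work.** Feder [11] proved that finding an egalitarian stable matching in SR is NP-hard. Bredereck et al. [3] introduced ISR and ISM-T, both of which are NP-hard [3, 6]. Minimum-cost SR is fixed-parameter tractable for several measures of distance from a single master list [2, 22] and for a measure of distance from Stable Marriage [5].

Irving et al. [16] studied markets with one master list. Bhatnagar et al. [1] introduced marriage markets with few lists. Cheng and Rosenbaum [4] showed that every rotation poset arises when one side uses two lists and the other side is unrestricted. Meeks and Rastegari [21] obtained tractability for few agent types under the stronger assumption that everybody is indifferent between agents of the same type.

The closest work is by Boehmer, Heeger, and Niedermeier [2]. For complete preferences, they showed that ISR and ISM-T are polynomial-time solvable with one master list and W[1]-hard in the number of master lists. They left the case of a constant number of lists open for both problems.

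**Our Contributions.** We classify both problems for every constant number of lists; see Table 1.

| Lists | ISR, Egalitarian SR, Optimal SR | Counting in SR | ISM-T |
|---|---|---|---|
| 1 | polynomial (unique stable matching) | polynomial | polynomial [2] |
| 2 | polynomial (Th. 2) | polynomial (Th. 2) | NP-complete (Th. 3) |
| 3 | NP-hard, no $2^{o(\sqrt n)}$ (Th. 1); time $2^{\mathcal O(\sqrt n\log n)}$ (Th. 2) | #P-complete (Th. 1) | NP-complete |
| $\ge4$ | NP-hard, no $2^{o(n/\log n)}$ (Th. 1) | #P-complete | NP-complete |

*Table 1: Results for complete preferences. The running-time lower bounds assume the Exponential Time Hypothesis.*

**Section 3.1 (SR, hardness).** We encode the independent sets of planar graphs with three lists, and those of arbitrary graphs with four. The stable matchings of any SR instance can be enumerated in $2^{\mathcal O(n)}$ time (apply [14, 18] to the bipartite double cover). Thus, restricting to four lists saves at most a logarithmic factor in the exponent. With four lists, ISR is also at least as hard to approximate as Vertex Cover.

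**Section 3.2 (SR, algorithms).** We show that stable matchings correspond one-to-one to certain tilings. For two lists a tiling is a strip, and for three lists it is a cylinder. So although every pair of agents is acceptable, every solution of a three-list instance has small separators.

**Section 4 (ISM-T).** We prove NP-completeness for two lists, even with ties of size at most three.

The link between the three regimes is an analogy between master lists and *track layouts* of graphs [8]. Dujmović and Wood [9] showed that planar graphs have 3-track subdivisions and that all graphs have 4-track subdivisions. Our reductions in Section 3.1 are modeled on this.

## 2 Preliminaries

An instance consists of a set $A$ of $n$ agents, each with a preference order over the agents it accepts. Acceptance is symmetric. Two mutually acceptable agents *block* a matching $M$ if each is unmatched or strictly prefers the other to its partner. A matching without a blocking pair is *stable*. We write $M(a)$ for the partner of $a$.

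In SR, preferences are strict, and they are *complete* if everybody accepts everybody else. In Stable Marriage with Ties, the agents are men and women, preferences are weak orders, and they are complete if everybody accepts the whole opposite side.

A complete preference profile has $p$ *master lists* if there are orders $L_0,\dots,L_{p-1}$ of $A$ such that each agent ranks the agents it accepts by one of them. In a marriage instance, this allows $p$ different preference lists on each side.

An SR instance with complete preferences and $p$ master lists is a *$p$-list instance*. We partition its agents into possibly empty *types* $A_0,\dots,A_{p-1}$, where the agents of $A_i$ use $L_i$. We write $L_i[t]$ for the $t$-th agent of $L_i$. In all lists, earlier means better.

> **Incremental Stable Roommates (ISR)**
> **Input:** Strict preference profiles $\mathcal P_1,\mathcal P_2$ on $A$, a matching $M_1$ that is stable in $\mathcal P_1$, and an integer $k$.
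> **Question:** Does $\mathcal P_2$ have a stable matching $M_2$ with $|M_1\triangle M_2|\le k$?

ISM-T is the same problem for Stable Marriage with Ties. The number of master lists refers to $\mathcal P_2$.

In Optimal SR, each pair $e$ has an integer cost $c(e)$. The task is to find a stable matching of minimum total cost or to report that none exists. In Egalitarian SR, the cost of a pair is the sum of the ranks its agents give each other. ISR is the case where pairs of $M_1$ cost $-1$ and all other pairs cost $1$.

**Lemma 1** ([14, Lemma 4.3.9])**.** *Let $M$ and $N$ be stable matchings of an SR instance, and let $\{a,b\}\in M\setminus N$. Then one of $a,b$ prefers $M$ to $N$, and the other prefers $N$ to $M$.*

**Observation 2.** *Every perfect matching is stable for some profile with one strict master list.*

Indeed, it suffices to list its pairs one after another. Hence, our reductions may choose any perfect matching as $M_1$.

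**Facts on Graphs.** We use the following results on graphs with $\nu$ vertices. ETH denotes the Exponential Time Hypothesis.

- **(F1)** On planar graphs, Independent Set is NP-hard [13], and counting independent sets is #P-complete [24].
- **(F2)** Under ETH, Independent Set has no $2^{o(\nu)}$-time algorithm on graphs of maximum degree three [15, 17].
- **(F3)** The *augmented grid* has vertex set $\mathbb Z^2$ and joins $(i,j)$ to $(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$. Under ETH, Independent Set has no $2^{o(\sqrt\nu)}$-time algorithm on its subgraphs [7, Theorem 29 of the arXiv version]. The reduction there supplies the coordinates.
- **(F4)** Every planar graph has a polynomial-time computable *visibility representation* with polynomially bounded integer coordinates [23]. Vertices are disjoint horizontal segments. Each edge is a vertical segment that joins its endpoints and meets no other vertex.
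- **(F5)** The vertices of a planar graph can be partitioned into $X,Y,Z$ with $|X|,|Y|\le 2\nu/3$ and $|Z|\le\sqrt{8\nu}$, such that no edge joins $X$ and $Y$ [19].

## 3 Stable Roommates with Few Master Lists

### 3.1 Hardness for Three and Four Lists

**Theorem 1.** *Given a graph $H$, one can construct in polynomial time a 4-list instance whose stable matchings correspond one-to-one to the independent sets of $H$. If $H$ is planar, then three lists suffice. Moreover:*

1. *With three lists, ISR and Egalitarian SR are NP-hard and, under ETH, not solvable in $2^{o(\sqrt n)}$ time. Counting stable matchings is #P-complete.*
2. *With four lists, ISR and Egalitarian SR are, under ETH, not solvable in $2^{o(n/\log n)}$ time. For every constant $\alpha$, a polynomial-time $\alpha$-approximation for minimizing $|M_1\triangle M_2|$ yields one for Vertex Cover.*

*The statements on ISR hold even if $\mathcal P_1$ has a single master list.*

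We first show how to turn a suitably laid out instance with short preference lists into a $p$-list instance. We then construct such layouts.

#### From Tracks to Master Lists

Let $G$ be an SR instance with nonempty, possibly incomplete preference lists. We view $G$ as a graph on its agent set $V$. Write $P(a)$ for the preference list of $a$ and $\lambda(a)$ for its last entry.

A *$p$-track layout* of $G$ is a partition of $V$ into linearly ordered *tracks* $V_0,\dots,V_{p-1}$ with the following properties.

- **(T1)** Every agent has at most one neighbor in each track.
- **(T2)** If $ab$ and $a'b'$ are edges with $a<a'$ in $V_i$ and $b,b'\in V_j$ for some $j\ne i$, then $b<b'$.
- **(T3)** An edge inside a track lies in $V_0$ and joins two consecutive agents.

**Lemma 3.** *Suppose that $G$ has a $p$-track layout and a perfect stable matching, and that every agent $a$ is the first choice of $\lambda(a)$. Then one can construct in polynomial time a $p$-list instance with at most $5|V|$ agents whose stable matchings are exactly the perfect stable matchings of $G$, each extended by the same fixed set of pairs.*

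*Proof.* Agents of $V_i$ get type $i$. For each $i\ge1$ and $a\in V_i$, we add four *guards* of type $i$, which form two *guard pairs* $\Gamma_a$ and $\Gamma'_a$. The *front* of $L_i$ is the concatenation, over $a\in V_i$ in increasing order, of
$$P(a)\quad\text{if } i=0,\qquad\qquad P(a)\succ\Gamma_a\succ a\succ\Gamma'_a\quad\text{if } i\ge1 .$$
By (T1) and (T3), no agent occurs twice. All remaining agents follow in an arbitrary order and form the *tail*. A guard is in the tail of every list except that of its own type.

For distinct $a,b\in V$, say that $a$ *tolerates* $b$ if $b$ is not behind $\lambda(a)$ in the master list of $a$.

**Claim 1.** *Two agents of $V$ tolerate each other if and only if they are adjacent in $G$.*

Adjacent agents clearly tolerate each other. Conversely, let $a\in V_i$ and $b\in V_j$ tolerate each other. The case $i=j\ge1$ would give both $b<a$ and $a<b$.

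In every other case, $b\in P(a')$ for some $a'\le a$, and $a\in P(b')$ for some $b'\le b$. Suppose that $a$ and $b$ are not adjacent, so $a'<a$ and $b'<b$. For $i\neq j$, the edges $a'b$ and $ab'$ contradict (T2). For $i=j=0$, property (T3) gives $b\le a$ and $a\le b$. This proves the claim.

**Claim 2.** *If $M$ is a perfect stable matching of $G$, then the union $M^+$ of $M$ and all guard pairs is stable.*

Two blocking agents from $V$ would tolerate each other, and by Claim 1 they would block $M$ in $G$. A guard does not block with an agent of another type, because that agent has its partner in the front of its list. Finally, consider two agents of the same type $i\ge1$ that do not form a guard pair. The partner of the earlier one in $L_i$ precedes the later one, so they do not block. This proves the claim.

It remains to exclude further stable matchings. Fix $M^+$ as in Claim 2 and let $N$ be any stable matching. As preferences are complete and the number of agents is even, $N$ is perfect. Call an agent a *winner* if it prefers $N$ to $M^+$, and a *loser* if it prefers $M^+$ to $N$. By Lemma 1, every pair in $M^+\triangle N$ consists of a winner and a loser.

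We use the following observation.

> $(*)$ If an agent $x$ of type $i$ precedes a guard pair $\Gamma$ of type $i$ in $L_i$, then $N(x)$ is not behind $\Gamma$.

Indeed, some $z\in\Gamma$ is not a winner and hence prefers $x$ to $N(z)$. If $N(x)$ were behind $\Gamma$, then $x$ and $z$ would block.

**Claim 3.** *$N$ contains all guard pairs.*

Otherwise some guard, say of type $i$, is a loser. Let $y$ be the last such guard in $L_i$. Then $w=N(y)$ is a winner, so $y$ is not in the tail of the list of $w$. Hence $w$ has type $i$. As $y$ is a loser, $w$ lies behind the guard pair of $y$.

The last agents of type $i$ in $L_i$ form a guard pair, so there is a next guard pair $\Gamma$ of type $i$ after that of $y$. By $(*)$, agent $w$ is not behind $\Gamma$. If $w\in\Gamma$, then the other member of $\Gamma$ is a loser, contradicting the choice of $y$. Thus $w$ lies between the two guard pairs, which means that $w\in V_i$ and $y\in\Gamma_w$. But then $y$ is behind $P(w)$, so $w$ is not a winner. This proves the claim.

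Let $F$ be the set of agents of $V$ that do not tolerate their partner in $N$. For $a\in V_i$ with $i\ge1$, Claim 3 and $(*)$ applied to $\Gamma'_a$ give $a\notin F$. So $F\subseteq V_0$.

Let $a\in F$ and $b=\lambda(a)$. Since $a$ prefers $b$ to $N(a)$, agent $b$ prefers $N(b)$ to $a$, its first choice in $G$. Thus $b$ tolerates $N(b)$ without being adjacent to it, and Claim 1 gives $N(b)\in F$. We conclude that $\lambda(F)\subseteq N(F)$.

The map $\lambda$ is injective, as $a$ is the first choice of $\lambda(a)$. Therefore $\lambda(F)=N(F)$. However, $\lambda(a)$ precedes $N(a)$ in $L_0$ for every $a\in F$. Summing positions in $L_0$ shows that $F=\emptyset$.

By Claim 1, $N$ matches $V$ along edges of $G$. This matching is stable in $G$, since every list $P(a)$ keeps its order. ∎

#### Bar Diagrams

A *bar diagram* of a graph $H$ is a sequence of *columns* $C_1,C_2,\dots$, each a linearly ordered subset of $V(H)$, such that:

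- each vertex $x$ occurs in a nonempty interval of columns, called its *bar*, whose length we denote by $w_x$;
- each edge is assigned to one column in which its endpoints are consecutive.

The *size* of the diagram is $W=\sum_x w_x$. The diagram is *plain* if, for all $c$, the vertices of $C_c\cap C_{c+1}$ have the same order in both columns. It is *shuffled* if, for all $c$, these vertices are split into two classes, each of which has the same order in both columns.

**Lemma 4.** *For a graph $H$ with $\nu\ge 2$ vertices, one can compute in polynomial time*

1. *a plain diagram, if $H$ is planar;*
2. *a plain diagram of size $3\nu$, if $H$ is given as a subgraph of the augmented grid;*
3. *a shuffled diagram of size $\mathcal O(\Delta\nu\log\nu)$ with bars of equal length, if $H$ has maximum degree $\Delta\ge1$.*

*Proof.* For (1), take the vertical integer lines of a visibility representation (F4) as columns, each ordered by height.

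For (2), put vertex $(i,j)$ into columns $2d-1,2d,2d+1$, where $d=i-j$, and sort each column by $h=i+j$. Note that $h\equiv d\pmod 2$, so the values of $h$ in a column are distinct. A diagonal edge keeps $d$ and changes $h$ by two, so its endpoints are consecutive in column $2d$. Any other edge joins vertices with values $d$ and $d+1$ and changes $h$ by one. Its endpoints are consecutive in column $2d+1$.

For (3), greedily partition $E(H)$ into at most $2\Delta-1$ matchings. For each matching, create a column containing all vertices in which the endpoints of each of its edges are consecutive. Transform each of these orders into the next by $\lceil\log_2\nu\rceil$ passes of binary radix sort, with one column per pass. A pass splits the vertices into two classes and preserves the order within each. ∎

Given a diagram, we now construct an instance $G$. It is a stretched version of Feder's reduction from Vertex Cover [11]. Its agents are placed on integer *levels*, and column $c$ owns the levels $15c,\dots,15c+14$.

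**Vertex Gadget.** For a vertex $x$ with bar $[c_1,c_2]$, we create an *upper* and a *lower* path. Both run through the levels $15c_1,\dots,15c_2+12$ in order and have one agent per level, with two exceptions for each $c\in[c_1,c_2]$:

- the upper path has two successive agents on level $15c+3$;
- the lower path has two successive agents on level $15c+9$.

Joining the two first agents and the two last agents gives a cycle $Q_x$ of length $32w_x-4$. Its agents on the levels $15c+6$ are its *ports*.

Successive ports on a path have distance 16, and the first ports of the two paths are joined by a path of length 14. So all ports lie in one color class of $Q_x$. We call this class *even* and the other class *odd*. We orient $Q_x$, and every agent ranks its successor first and its predecessor last.

**Edge Gadget.** Let the edge $xy$ be assigned to column $c$, with $x$ directly before $y$. On level $15c+6$, we join the lower port of $x$ to the upper port of $y$ by a *link*. The two ports rank each other second.

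**The Reduction.** We order each level of column $c$ according to $C_c$. Within a gadget, agents of the upper path precede those of the lower path.

As in the wrapping technique for track layouts [12], we put level $\ell$ on track $\ell\bmod 3$. For a shuffled diagram there is one exception: on level $15c+14$, agents belonging to the second class of $C_c\cap C_{c+1}$ go to track 3. Each track is ordered first by level and then by the order within the level.

**Proof of Correctness.** Call $x$ *selected* in a matching if all even agents of $Q_x$ are matched to their predecessors.

**Lemma 5.** *$G$ satisfies the assumptions of Lemma 3, with $p=3$ for a plain diagram and $p=4$ for a shuffled one. Taking the set of selected vertices is a bijection from the perfect stable matchings of $G$ to the independent sets of $H$.*

*Proof.* An agent on level $\ell$ has at most one neighbor on each of the levels $\ell-1,\ell,\ell+1$, and no others. This gives (T1). Edges within a level occur only on levels divisible by three, and they join consecutive agents. This gives (T3).

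All edges between two given tracks lead from some level $\ell$ of one fixed track to level $\ell+1$ of the other. Between two levels of the same column, they preserve the order. Between levels $15c+14$ and $15c+15$, they preserve it for each track, because the diagram is plain or shuffled. This gives (T2). Also, every agent is the first choice of its predecessor.

There are equally many odd and even agents, and odd agents have only even neighbors. Hence a perfect matching contains no link, and it uses one of the two perfect matchings of each cycle. No cycle edge blocks, because one of its endpoints has its first choice. The link of $xy$ blocks exactly if both $x$ and $y$ are selected. This proves the bijection. In particular, the empty set yields a perfect stable matching. ∎

*Proof of Theorem 1.* Lemmas 3 and 5 turn a diagram of size $W$ into an instance with $\mathcal O(W)$ agents. It has exactly one stable matching $M_I$ for each independent set $I$ of $H$. With Lemma 4 and (F1), this proves the statements on encoding and counting.

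*ISR.* Let $M_1$ contain all guard pairs and, for each $x$, one edge of $Q_x$ that is used when $x$ is selected. Match the remaining agents by non-edges of $G$. This is possible by Dirac's theorem, because their number is even and at least 26, while $G$ has maximum degree three. Then $|M_1\cap M_I|$ equals $|I|$ plus the number of guard pairs. So a closest stable matching corresponds to a maximum independent set. Observation 2 supplies $\mathcal P_1$.

*Egalitarian SR.* Each $P(a)$ is a contiguous part of the master list of $a$. Selecting $x$ moves the even agents of $Q_x$ from the first to the last entry of this part, and the odd agents from the last to the first. The egalitarian cost therefore grows by $\deg_H(x)$.

To reverse this effect, choose for each $x$ an odd agent $a_x\in Q_x\cap V_1$, for instance a neighbor of a port. Insert $\deg_H(x)+1$ new *dummies* into $L_1$ between the two entries of $P(a_x)$. If the total number of dummies is odd, add one more at the end of $L_1$. All dummies have type 0. They come first in $L_0$ and last in the remaining lists.

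By induction along $L_0$, every stable matching pairs the dummies consecutively, and then no dummy blocks. So the stable matchings are otherwise unchanged. The egalitarian cost of $M_I$ is now a constant minus $|I|$. As $|E(H)|\le W$, there are still $\mathcal O(W)$ agents.

*Lower bounds.* For three lists, NP-hardness follows from Lemma 4(1) and (F1). The bound under ETH follows from Lemma 4(2) and (F3), since $n=\mathcal O(\nu)$. For four lists, Lemma 4(3) gives $n=\mathcal O(\nu\log\nu)$ on graphs of maximum degree three, and (F2) applies.

*Approximation.* Take the diagram from Lemma 4(3), with common bar length $w$. This time, let $M_1$ consist of the guard pairs and the cycle edges that select every vertex. Then
$$|M_1\triangle M_I|=(32w-4)\cdot|V(H)\setminus I| .$$
The sets $V(H)\setminus I$ are exactly the vertex covers of $H$, so approximation ratios are preserved. ∎

### 3.2 Algorithms for Two and Three Lists

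We now show that the use of planar graphs in the three-list reduction reflects a property of all three-list instances.

**Theorem 2.** *On 2-list instances, Optimal SR is solvable in polynomial time, and stable matchings can be counted in polynomial time. On 3-list instances, Optimal SR is solvable in $2^{\mathcal O(\sqrt n\log n)}$ time, up to a factor polynomial in the encoding length of the costs.*

We assume that $n$ is even, so stable matchings are perfect. Otherwise, we add an agent at the end of all lists and give its pairs cost zero. Being matched to this agent represents being unmatched.

#### 3.2.1 High-Level Description

Fix a stable matching. For each type $i$, we read $L_i$ from the beginning and record which agents of $A_i$ have already seen their partner. Stability forces this set to be essentially a union of prefixes of the master lists. So the process, which we call a *timeline*, has only polynomially many states.

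Stability between two types turns out to mean that their timelines can be advanced together, like the halves of a zipper. This produces a *strip* of tiles. With two lists, an optimal strip is a shortest path.

With three lists, the three strips form the sides of a triangular prism. The tiles then form a planar graph, which depends on the unknown solution. Searching over the separators of such a graph is a known technique in geometric optimization; see, e.g., Marx and Pilipczuk [20]. We implement it by writing the consistency of tiles as a linear equation and running a dynamic program over small partial sums, as is done in integer programming [10].

#### 3.2.2 Formal Description and Proof of Correctness

Let $p\ge2$ be a constant.

**Timelines.** Let $\mathcal S_i$ contain every set obtained as follows: take one prefix of each master list, intersect their union with $A_i$, and delete at most one agent. Then $|\mathcal S_i|\le(n+1)^{p+1}$.

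A *state* of type $i$ is a triple $(t,S,\pi)$ with $0\le t\le n$ and $S\in\mathcal S_i$. Here $\pi$ is either $\bot$ or a *promise* $(x,z)$, a pair of distinct agents with $x\in A_i$. A promise records that $x$ has been read and will later be matched to $z$.

A *step* leads from a state $(t-1,S,\pi)$ to a state $(t,S',\pi')$ and *reads* $b=L_i[t]$. Either it has no *taker* and $S'=S$, or it has a taker $y\in A_i\setminus S$ and $S'=S\cup\{y\}$. It must obey the first of the following rules whose condition holds.

- **(S1)** If $\pi=(x,b)$ for some $x$, then the taker is $x$ and $\pi'=\bot$.
- **(S2)** If $b\in A_i\setminus S$, then $\pi=\bot$ and $\pi'=(b,z)$. Here $z$ lies behind $b$ in $L_i$, and all agents of $A_i$ strictly between $b$ and $z$ belong to $S$. The taker is $z$ if $z\in A_i$. Otherwise there is no taker.
- **(S3)** In all other cases, $\pi'=\pi$, and there is no taker if $b\in A_i$.

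A *timeline* of type $i$ is a sequence of steps from $(0,\emptyset,\bot)$ to $(n,A_i,\bot)$. Every $a\in A_i$ is the taker of exactly one step. We write $\mu(a)$ for the agent read in that step.

**Lemma 6.** *Consider a timeline of type $i$ and agents $a,b\in A_i$.*

1. *If $\mu(a)=b$, then $a\ne b$ and $\mu(b)=a$.*
2. *If $a\ne b$, it is impossible that $a$ prefers $b$ to $\mu(a)$ and $b$ prefers $a$ to $\mu(b)$.*
3. *The timeline is determined by $\mu$.*

*Proof.* A promise $(x,z)$ stays in place until $z$ is read, and then (S1) gives $\mu(x)=z$. So every promise is kept.

For (1), the step that reads $b$ has a taker, so it obeys (S1) or (S2). Under (S2), it makes the promise $(b,a)$. Under (S1), the promise $(a,b)$ was made when $a$ was read, and the taker of that step was $b$. In both cases, $a\neq b$ and $\mu(b)=a$.

For (2), let $a$ precede $b$ in $L_i$, and let $S$ be the set just before $a$ is read. If $a\in S$, then $\mu(a)$ precedes $a$ and hence $b$. Now let $a\notin S$. No promise $(x,a)$ is pending, because $a$ would have been the taker when it was made. So (S2) applies, with $z=\mu(a)$. If $a$ prefers $b$ to $z$, then $b\in S$, and $\mu(b)$ precedes $a$.

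For (3), the map $\mu$ determines the taker of every step and every new promise. ∎

**Lemma 7.** *For every stable matching $M$ and type $i$, there is a timeline with $\mu(a)=M(a)$ for all $a\in A_i$.*

*Proof.* Let $S_t$ contain the agents of $A_i$ whose partners are among the first $t$ agents of $L_i$.

We first show $S_t\in\mathcal S_i$. For each $j$, consider the agents of $S_t$ with a partner in $A_j$. Let $a_j$ be the last of them in $L_j$, and take the prefix of $L_j$ ending at $a_j$. If there is no such agent, take the empty prefix. These prefixes cover $S_t$.

Conversely, let $a\in A_i\setminus\{M(a_j)\}$ precede $a_j$ in $L_j$. Then $M(a_j)$ prefers $a$ to its partner. By stability, $M(a)$ precedes $M(a_j)$ in $L_i$, so $a\in S_t$. The excluded agent $M(a_j)$ belongs to $A_i$ only for $j=i$. Thus at most one agent has to be deleted.

Call $x\in A_i$ *overdue at time $t$* if $x$ is among the first $t$ agents of $L_i$ but $M(x)$ is not. Two overdue agents would block, so there is at most one. Set $\pi_t=(x,M(x))$ if $x$ is overdue at time $t$, and $\pi_t=\bot$ if nobody is. In the step that reads $b=L_i[t]$, the taker is $M(b)$ if $M(b)\in A_i$, and otherwise there is none. We check the rules.

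- If $\pi_{t-1}=(x,b)$, then $x$ is the taker and nobody is overdue at time $t$. So (S1) holds.
- Otherwise, if $b\in A_i\setminus S_{t-1}$, then $b$ becomes overdue. An agent that was already overdue would remain so, hence $\pi_{t-1}=\bot$. By stability, every agent of $A_i$ strictly between $b$ and $M(b)$ prefers its partner to $b$ and thus lies in $S_{t-1}$. So (S2) holds.
- In the remaining case, $\pi_t=\pi_{t-1}$. If both $b$ and $M(b)$ were in $A_i$, then $b\in S_{t-1}$ would give $\pi_{t-1}=(M(b),b)$, which is the first case. So (S3) holds. ∎

**Strips.** Fix types $i<j$. A *rung* is a pair consisting of a state $(t,S,\pi)$ of type $i$ and a state $(u,T,\rho)$ of type $j$. At this rung:

- type $i$ is *free* if $t<n$ and $L_i[t+1]\notin A_j\setminus T$;
- type $j$ is *free* if $u<n$ and $L_j[u+1]\notin A_i\setminus S$.

A *tile* leads from this rung to a new one by performing one or two steps.

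- **(R1)** If $i$ is free, it performs one step of type $i$. If this step reads an agent of $A_j$, it must have no taker.
- **(R2)** If only $j$ is free, it performs one step of type $j$. If this step reads an agent of $A_i$, it must have no taker.
- **(R3)** If neither is free, it performs one step of each type. The taker of each step must be the agent read by the other.

A *strip* is a sequence of tiles from the rung of the two initial states to the rung of the two final states. It contains one timeline of each of its two types. A *tiling* consists of one strip for each pair of types, such that all strips involving a type contain the same timeline of that type.

**Lemma 8.** *Mapping a tiling to $\mu$ is a bijection between tilings and stable matchings.*

*Proof.* Consider a tiling. Lemma 6 handles agents of equal type, so let $a\in A_i$ and $b\in A_j$ with $i\ne j$, and consider the strip of these types. If $\mu(a)=b$, then the tile in which type $i$ reads $b$ obeys (R3), so $\mu(b)=a$. Hence $\mu$ is a perfect matching.

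Suppose that $a$ and $b$ are not partners. Then type $i$ reads $b$ and type $j$ reads $a$ in different tiles. Assume by symmetry that $b$ is read first. If that tile performs a single step, then $b$ has already been a taker. Otherwise, $b$ is a taker in this very tile. In both cases $\mu(b)$ precedes $a$ in $L_j$. Thus $\mu$ is stable.

Conversely, let $M$ be stable. By Lemmas 6 and 7, it has a unique timeline of each type. For two types $i<j$, the rules (R1)–(R3) prescribe which timelines advance at each rung, so there is at most one strip. We show by induction that the prescribed steps always form a tile.

Suppose that (R1) is violated, so type $i$ reads some $b\in A_j$ with taker $a=M(b)\in A_i$. As $i$ is free, $b\in T$, and so type $j$ has already read $a$. When it did so, $a$ had not yet been a taker, and therefore $j$ was not free. That earlier tile obeyed (R3), so type $i$ has already read $b$, a contradiction. The argument for (R2) is symmetric.

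Now suppose that neither type is free at a rung other than the final one. If $t=n$, then $S=A_i$ and $j$ would be free. So $t<n$, and likewise $u<n$. Let $b=L_i[t+1]\in A_j\setminus T$ and $a=L_j[u+1]\in A_i\setminus S$. Neither agent prefers its partner to the other. As they do not block, they are partners, and (R3) holds. ∎

**Putting the Pieces Together.**

*Proof of Theorem 2.* There are $n^{\mathcal O(1)}$ states, steps, rungs, and tiles, and we can list them in polynomial time. A step that reads $b$ with taker $a$ costs $c(\{a,b\})$, and a step without a taker costs zero. The cost of a tile is the total cost of its steps. Every matched pair gives two steps, and every step lies in $p-1$ strips. So the tiling of $M$ costs $2(p-1)$ times the cost of $M$.

*Two lists.* Tilings are the paths from the initial to the final rung in the directed acyclic graph whose arcs are the tiles. We can find a cheapest such path, and count these paths, in polynomial time.

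*Three lists.* Let $X$ be the set of all rungs and steps. Each type belongs to two pairs of types. We call one of them *positive* and the other *negative* for that type. To each tile we assign a vector in $\mathbb Z^X$ whose only nonzero entries are:

- $+1$ at the rung where it starts and $-1$ at the rung where it ends;
- $+1$ or $-1$ at each of its steps, according to whether the tile's pair of types is positive or negative for the type of that step.

Let $\beta\in\mathbb Z^X$ be $+1$ at the three initial rungs, $-1$ at the three final rungs, and zero elsewhere.

A multiset of tiles sums to $\beta$ if and only if it is a tiling. Indeed, the rung coordinates say that the tiles of each pair of types form an integral flow of value one in an acyclic graph. Such a flow is a single strip. The step coordinates then say that the two strips of each type contain the same timeline.

Now fix a tiling. It has at most $6n$ tiles. Let $D$ be the graph on these tiles with one edge for each rung or step shared by two tiles. Its maximum degree is at most four.

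Draw the three timelines along the three parallel edges of a triangular prism, and draw each rung as a segment on the corresponding side. Rungs do not cross, because time never decreases along a strip. The tiles are faces of this drawing, and $D$ is a subgraph of its dual. Hence $D$ is planar.

Order the vertices of $D$ recursively using (F5): first one part, then the other, then the separator. Let $f(\nu)$ bound the number of edges leaving a prefix of such an order for a subgraph with at most $\nu$ vertices. Then
$$f(\nu)\le f(\lfloor 2\nu/3\rfloor)+4\sqrt{8\nu},$$
so $f(\nu)=\mathcal O(\sqrt\nu)$. In the sum over a prefix, all rungs and steps shared within the prefix cancel. Thus every prefix sum has $\ell_1$-norm at most $\omega:=f(6n)+6=\mathcal O(\sqrt n)$.

The algorithm builds a directed graph whose nodes are the vectors in $\mathbb Z^X$ of $\ell_1$-norm at most $\omega$. An arc adds the vector of one tile and has the cost of that tile. There are at most
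$$(2|X|+1)^{\omega}=2^{\mathcal O(\sqrt n\log n)}$$
nodes. By dynamic programming over the number of arcs, we find a cheapest walk from $0$ to $\beta$ with at most $6n$ arcs, or conclude that none exists. Every such walk is a tiling, and every tiling, suitably ordered, is such a walk. Lemma 8 completes the proof. ∎

## 4 Incremental Stable Marriage with Ties and Two Master Lists

For complete preferences, ISM-T is polynomial-time solvable with one master list [2]. A second list already makes it hard.

**Theorem 3.** *ISM-T is NP-complete even if all preferences are complete, $\mathcal P_1$ has one strict master list, and $\mathcal P_2$ has two master lists whose ties have size at most three.*

Membership in NP is clear. We reduce from deciding whether a planar graph $H$ has an independent set of size at least $\kappa$.

Take the plain diagram given by a visibility representation of $H$. Let $h(x)$ be the height of vertex $x$, and put $\xi(x)=10h(x)$. We first build a sparse instance $G$ whose agents are placed on *levels* and in *rows*. Agents on even levels are men, and agents on odd levels are women. We picture levels as increasing to the right.

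**Vertex Gadget.** For each vertex $x$ and each column $c$ of its bar, we create one path in row $2c$ and one in row $2c+1$. Both have one agent on each level from $\xi(x)-3$ to $r(x,c)$. Here $r(x,c)=\xi(y)-4$ if an edge $xy$ with $h(x)<h(y)$ is assigned to column $c$, and $r(x,c)=\xi(x)+4$ otherwise. The two left ends form a pair of *twins*, and so do the two right ends.

Whenever $c$ and $c+1$ both belong to the bar, we modify the rows $2c+1$ and $2c+2$. We delete their two agents on level $\xi(x)$. We identify their two agents on level $\xi(x)-1$, and also their two agents on level $\xi(x)+1$. Each of the two resulting agents is called a *tip*, and its two neighbors form a pair of twins.

**Edge Gadget.** Let the edge $xy$ with $h(x)<h(y)$ be assigned to column $c$. In that column, we join both right ends of $x$ (men) to both left ends of $y$ (women). We call this $K_{2,2}$ a *contact*. It is a *right contact* of $x$ and a *left contact* of $y$.

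Every pair of ends that is not in a contact gets a new common neighbor on level $\xi(x)-4$ or $\xi(x)+5$, respectively. This agent is also called a tip. Every tip occupies the two rows of its neighbors; see Figure 1.

```
level-ξ(x) -4  -3  -2  -1   0   1   2   3   4   5

row 2c          o---o---o---o---o---o---o---o
            * <                               > *
row 2c+1        o---o               o---o---o
                      > *       * <
row 2c+2        o---o               o---o---o
            * <                               > *
row 2c+3        o---o---o---o---o---o---o---o
```

*Figure 1: A vertex gadget with two columns and no contacts. Tips are marked by stars.*

Every agent belongs to at most one pair of twins. The twin in the row with the smaller number is the *upper* twin, and the other is the *lower* twin. Each twin has exactly one *private* neighbor, which is not adjacent to the other twin.

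A lower twin ranks the common neighbors of its pair first, tied if there are two, and its private neighbor last. Every other agent is indifferent between all its neighbors.

For the analysis, we *close* each vertex gadget by replacing each of its contacts with a virtual tip. The gadget then becomes a single even cycle. We orient it to the right in even rows and to the left in odd rows. Of the two perfect matchings of this cycle, the one that matches every man to his successor *selects* $x$. It matches all virtual tips to upper twins. The other one matches all virtual tips to lower twins.

Given a perfect matching of each closed gadget, we obtain a perfect matching of $G$ by joining, in each contact, the two agents that were matched to virtual tips.

**Lemma 9.** *The perfect stable matchings of $G$ are exactly the matchings obtained in this way whose selected vertices form an independent set.*

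*Proof.* Only a lower twin can strictly prefer a neighbor to its partner, and that neighbor is a tip or lies in a contact with it. So a perfect matching is unstable exactly if, in some contact, both lower twins are matched to their private neighbors. For a matching obtained as above, this happens exactly if two adjacent vertices are selected.

Now consider any perfect stable matching. By the preceding paragraph, it has at least one edge in every contact. Let the gadget of $x$ have $r$ right contacts and $l$ left contacts. Closing it adds $r$ women and $l$ men, so its number of men minus its number of women is $r-l$.

Hence the number of matching edges in its right contacts minus the number in its left contacts is $r-l$. By induction on $h(x)$, each left contact contains exactly one matching edge. The right contacts then contain $r$ edges in total, and thus one each. So the matching comes from perfect matchings of the closed gadgets. ∎

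**Separators and Master Lists.** An agent on level $\ell$ gets *type* $\ell\bmod4$. A *cell* is a connected component formed by the edges between two consecutive levels. It is a single edge, a tip with its two neighbors, or a contact. In particular, every cell is complete bipartite. Different cells between the same two levels occupy disjoint rows.

The *channel* between types $i$ and $i+1$ (modulo 4) is the sequence of all cells between these types, sorted by level and then by row. Each type of men shares exactly one channel with each type of women. An agent lies in at most one cell of each channel.

Let $K=|V(G)|$. Directly after each cell $Z$ of $G$, we insert into its channel a *separator* $\sigma(Z)$. It consists of $K$ new cells, each a single edge between a new man and a new woman of the channel's types. At the end of each channel we add one more separator, called *final*. As with the forced pairs in [2], repetition will make it too expensive to break a whole separator.

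All agents of type $i$ use the following list $L_i$ of the opposite side. Within it, a separator stands for its $K$ agents of the opposite side, strictly ordered as in the channel. We go through the type-$i$ agents of $G$ by level and then by row.

- For an agent $a$ that is not a twin, we append its neighbors as one tie, followed by the separators of its one or two cells.
- For an upper twin $a$ and its lower twin $a'$, let $Z$ be their common cell. Let $Y$ and $Y'$ be the cells formed by their private edges, and let $d'$ be the private neighbor of $a'$. We append
$$(\text{all neighbors of } a,\text{ tied})\succ\sigma(Y)\succ d'\succ\sigma(Y')\succ\sigma(Z).$$

We then append the two final separators of the channels of type $i$. This completes the *front* of $L_i$. The remaining agents follow in strict order.

The concatenations $L_0L_1$ and $L_2L_3$ are the two master lists of $\mathcal P_2$. They extend the preferences of $G$, and their ties have size at most three. The construction has the following properties, where $j$ is a type sharing a channel with $i$.

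- **(P1)** An agent of type $j$ is in the front of $L_i$ exactly if it lies in a cell of their channel. Agents in earlier cells strictly precede agents in later cells.
- **(P2)** An agent lying in a cell strictly prefers all its neighbors to every agent of the opposite side in a later cell of that channel.
- **(P3)** Separator agents are in no tie, and the final separators come last in the front.

**The Reduction.** The matching $M_1$ contains all separator edges. For each vertex $x$, it also contains one edge $e_x$ of $G$ that leads from a man of the gadget of $x$ to his successor.

We match the remaining agents of $G$ by man–woman pairs that are not edges of $G$. This is possible by Hall's theorem, because both sides have the same number of remaining agents, at least seven, and $G$ has maximum degree three.

Observation 2 gives $\mathcal P_1$. With $s$ denoting the number of separators and $n$ the number of agents, we set $k=n-2(Ks+\kappa)$. Stable matchings are perfect, so the budget is met exactly if at least $Ks+\kappa$ pairs of $M_1$ are kept.

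*Proof of Theorem 3.*

**Forward Direction.** Let $I$ be an independent set with $|I|\geq\kappa$. Let $M_2$ consist of all separator edges and the matching of $G$ that selects $I$. It keeps $Ks+|I|$ pairs of $M_1$.

Consider a man and a woman. If they lie in the same cell, then they are separator partners or, by Lemma 9, do not block. If they lie in different cells of their channel, then the one in the earlier cell prefers its partner by (P2). If one of them lies in no cell of their channel, then the other prefers its partner by (P1). So $M_2$ is stable.

**Backward Direction.** Let $M_2$ be stable and keep at least $Ks+\kappa$ pairs. Missing a whole separator would leave at most $K(s-1)+K/2$ pairs. So $M_2$ contains an edge of every separator. We call the separator edges in $M_2$ *anchors*.

Stability, (P1), and (P3) have two consequences.

1. *Pairs do not cross.* Let $\{a,b\},\{a',b'\}\in M_2$, where all four agents lie in cells of one channel and $a,a'$ have the same type. If the cell of $a$ strictly precedes that of $a'$, then the cell of $b'$ does not strictly precede that of $b$. Otherwise $a$ and $b'$ would block.
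2. *Anchors bound partners.* Suppose that a cell containing $a$ precedes an anchor in its channel. Let $z$ be the agent of this anchor on the side opposite to $a$. Then $z$ strictly prefers $a$ to its partner, so $M_2(a)$ precedes $z$ in the list of $a$.

Call an agent *regular* if one of its cells precedes an anchor of a non-final separator. All agents of $G$ are regular.

Let $a$ be regular and $b=M_2(a)$. By (2), (P1), and (P3), agent $b$ lies in a cell of the channel between their types, and not in its final separator. Applying (2) to $b$ and an anchor of this final separator shows that $a$ lies in a cell of the same channel. Thus every regular agent is matched within a channel.

Now let $a$ be an agent of $G$, and let $Z_a$ and $Z_b$ be the cells of $a$ and $b=M_2(a)$ in their channel. Suppose that $Z_a\ne Z_b$. By (1), no anchor lies between them. So $Z_b$ is not a cell of $G$, and it belongs to a non-final separator. Let $Z$ be an anchor of this separator. Then $Z_b$ lies strictly between $Z_a$ and $Z$.

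Consider the $q\ge1$ cells from $Z_b$ towards $Z$, including $Z_b$ and excluding $Z$. Their $q$ agents of the same type as $a$ are regular, since they precede either $Z$ or an anchor of $\sigma(Z_a)$. These agents lie in no other channel, so they are matched within this one. By (1), their partners lie in the same $q$ cells. As $b$ is taken, only $q-1$ partners are available, a contradiction.

Hence $M_2$ matches all agents of $G$ along edges of $G$. By Lemma 9, it selects an independent set $I$. The only pairs of $M_1$ that it keeps within $G$ are the edges $e_x$ with $x\in I$. Therefore $|I|\ge\kappa$. ∎

## 5 Conclusion

We settled the questions of Boehmer, Heeger, and Niedermeier [2] on a constant number of master lists. With complete preferences, ISR becomes NP-hard at three lists, and ISM-T at two. For ISR, Egalitarian SR, and Optimal SR, there is a second threshold under ETH: three lists admit a subexponential algorithm, whereas four lists are almost as hard as arbitrary preferences.

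Several questions remain. Can the logarithmic factors in our exponents be removed? Does ISR with three lists admit a polynomial-time approximation scheme? Our results also do not decide the complexity of ISR with ties for exactly two lists, nor the question from [2] on instances with ties in which all but a few agents share one list.
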